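# Cup products from relators, with one singular triangle per cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suciu and Wang computed the rational cup product of a finite presentation 2-complex, and the holonomy Lie algebra of its fundamental group, from the quadratic Magnus coefficients of the relators. We give a short proof from the definition of the singular cup product. We write down one cocycle and evaluate it on a triangle in the 1-skeleton and on a triangle that covers a whole 2-cell. The cup-product argument works for any presentation and over any commutative ring.

## 1. The theorem

Let $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$. Let $K$ be the presentation complex, with vertex $*$, 1-skeleton $W$, and 2-cells $e_1,\dots,e_m$ oriented by the relators. Thus $F=\pi_1(W)$ is free on $x_1,\dots,x_n$. We regard functions on $G$ also as functions on $F$.

Choose any basis $y_1,\dots,y_b$ of $V=H_1(G;\mathbb Q)$, and let $u_1,\dots,u_b$ be the dual basis of $H^1(K;\mathbb Q)=\operatorname{Hom}(G,\mathbb Q)$. The class of $g\in F$ in $V$ is $\bar g=\sum_i u_i(g)y_i$.

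The *Magnus expansion relative to $G$* is the homomorphism
$$
\kappa\colon F\to\mathbb Q\langle\!\langle y_1,\dots,y_b\rangle\!\rangle^{\times},\qquad \kappa(x_s)=1+\bar x_s .
$$
We write $\kappa_2(g)=\sum_{i,j}\kappa(g)_{ij}\,y_iy_j$ for its quadratic part.

The $m\times n$ matrix of exponent sums of the relators has rank $d=n-b$. Integer row reduction gives a matrix $(c_{lk})\in \mathrm{GL}_m(\mathbb Z)$ such that the words
$$
w_k=r_1^{c_{1k}}\cdots r_m^{c_{mk}}\qquad(1\le k\le m)
$$
have their exponent-sum matrix in row-echelon form.

The chains $\gamma_k=\sum_l c_{lk}e_l$ form a basis of the cellular 2-chains of $K$, and $\partial\gamma_k$ is the $k$-th row of the echelon matrix. The first $d$ rows are independent and the others are zero. Hence $\gamma_{d+1},\dots,\gamma_m$ is a basis of $H_2(K;\mathbb Q)$. Let $\beta_{d+1},\dots,\beta_m$ be the dual basis of $H^2(K;\mathbb Q)$.

These are the transferred bases of [SW, §3.3]. That paper also uses the Magnus expansion relative to the group $G_e=\langle x_1,\dots,x_n\mid w_1,\dots,w_m\rangle$. That expansion equals $\kappa$, because the $w_k$ and the $r_l$ span the same subgroup of $F_{\rm ab}$.

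Finally, let $L$ be the free Lie algebra on $V$, viewed inside the tensor algebra. The *holonomy Lie algebra* $\mathfrak h(G)$ is the quotient of $L$ by the ideal generated by the image of the dual of the cup product,
$$
\mu^\vee\colon H_2(G;\mathbb Q)\to L_2,\qquad \mu^\vee(z)=\sum_{i<j}\langle u_i\cup u_j,z\rangle\,[y_i,y_j].
$$
A superscript $(p)$ denotes the $p$-th term of the derived series.

**Theorem** (Suciu–Wang [SW, Theorems 1.1 and 1.2]).

**(a)** *In $H^2(K;\mathbb Q)$,*
$$u_i\cup u_j=\sum_{k=n-b+1}^{m}\kappa(w_k)_{ij}\,\beta_k\qquad(1\le i,j\le b).$$

**(b)** *$\mathfrak h(G)=L/I$, where $I$ is the ideal generated by $\kappa_2(w_{n-b+1}),\dots,\kappa_2(w_m)$.*

**(c)** *For every $p\ge2$, we have $\mathfrak h(G)/\mathfrak h(G)^{(p)}\cong L/(I+L^{(p)})$ as graded Lie algebras.*

## 2. Earlier proofs, and what is new

For relators in $[F,F]$, part (a) is due to Fenn and Sjerve [FS], and the Lie algebra presentations are due to Papadima and Suciu [PS]. Parts (b) and (c) follow formally from (a). I know of four earlier routes to formulas of type (a).

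1. **The bar resolution** [FS, SW]. One describes the chain complex of the universal cover by Fox derivatives and maps it to the bar resolution using a contracting homotopy. One then evaluates the cup product and converts second Fox derivatives into Magnus coefficients. In [SW] this is done for $G_e$ and then transferred to $K$.

2. **Transgression in group cohomology.** This route starts from the product rule (1) below, which is the multiplication law for unitriangular $3\times3$ matrices. See Labute [L] for pro-$p$ groups, Dwyer [D] for unitriangular representations of discrete groups, and Efrat [E] for a recent treatment. To reach (a), one needs the cochain description of transgression and its compatibility, through Hopf's formula, with the cellular chains of $K$. Relatedly, Nosaka [N, §4.1] reproves the Fenn–Sjerve theorem using explicit cocycles on nilpotent quotients of $F$.

3. **Relative Massey products.** Gadish [G] shows, over any principal ideal domain, that relative Massey products in $H^2(K,W)$ are the letter-braiding numbers of the relators. This is a much broader result. The numbers are defined through the bar construction on cochains, and a separate theorem identifies them with Magnus coefficients.

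4. **Subdivision.** The textbook method [H, Examples 3.7–3.9] cuts a cell into one triangle per letter and extends the cocycles over the new edges. For a general relator, one must treat inverse letters separately and identify the resulting signed sum with a Magnus coefficient. A variant writes $w_k$ as a product of commutators and maps a surface into $K$. This moves the calculation into the cohomology ring of the surface.

**What is new is the proof of the Lemma in §3.** Its ingredients are familiar. The product rule is that of route 2, the relative group $H^2(K,W)$ occurs in route 3, and treating a disc as a single singular simplex is standard in proofs of the Hurewicz theorem.

The simplification, which I have not found in the literature, comes from putting the *entire relator on one edge* of that simplex. The cup-product cochain is then zero on the simplex, and the answer is the value of a correction term on that edge. No relator is split into letters, and no resolution, Fox derivative, transgression, Hopf formula, or previously computed cup product is used.

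The Lemma uses the definitions of the singular coboundary and cup product, together with two basic facts [H, §§2.A and 3.1], valid for any coefficient ring $A$.

* Evaluation on loops identifies $H^1(K;A)$ with $\operatorname{Hom}(G,A)$.
* The group of cellular 2-cochains is $H^2(K,W;A)$. The value of such a cochain on a cell is its value on the relative homology class of the characteristic map. The cohomology class it represents is its image in $H^2(K;A)$.

## 3. The proof

**Lemma.** *Let $A$ be a commutative ring, and let $u,v\in\operatorname{Hom}(G,A)$. Suppose that $q\colon F\to A$ satisfies*
$$
q(gh)=q(g)+q(h)+u(g)v(h)\qquad(g,h\in F). \tag{1}
$$
*Then $u\cup v\in H^2(K;A)$ is represented by the cellular cochain $e_l\mapsto q(r_l)$.*

*Proof.* Join $*$ to each point of $K$ by a path. Take the path inside $W$ for points of $W$, and constant for $*$ itself. These paths close up every singular edge to a loop at $*$. So every edge has a class in $G$, and every edge contained in $W$ has a class in $F$. For a singular triangle $\sigma$, the classes of its edges satisfy
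$$[\sigma_{02}]=[\sigma_{01}][\sigma_{12}]$$
in $G$. The same equation holds in $F$ if $\sigma$ lies in $W$.

Evaluating $u$ and $v$ on these classes gives singular cocycles $\tilde u,\tilde v$ representing $u,v$. Define a singular 1-cochain $\tilde q$ by evaluating $q$ on the edges contained in $W$, and setting $\tilde q=0$ on all other edges. Then $u\cup v$ is represented by the cocycle $\theta=\tilde u\cup\tilde v+\delta\tilde q$, that is,
$$
\theta(\sigma)=\tilde u(\sigma_{01})\,\tilde v(\sigma_{12})+\tilde q(\sigma_{01})+\tilde q(\sigma_{12})-\tilde q(\sigma_{02}).
$$

If $\sigma$ lies in $W$, then $\theta(\sigma)=0$ by (1). Hence $\theta$ defines an element of $H^2(K,W;A)$, which is a cellular cochain representing $u\cup v$.

To evaluate it on $e_l$, choose a map $\Delta^2\to D^2$ that runs the edge $01$ once positively around $\partial D^2$ and sends the other two edges to the base point. This simplex represents the positive generator of $H_2(D^2,\partial D^2)$, since its boundary is the positive loop. Its composite $\sigma$ with the characteristic map of $e_l$ therefore represents $e_l$. The edge $\sigma_{01}$ is the loop $r_l$ and the other two edges are constant, so
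$$
\theta(\sigma)=u(r_l)v(1)+q(r_l)+q(1)-q(1)=q(r_l).\qquad\blacksquare
$$

**Proof of the Theorem.**

(a) The linear part of $\kappa(g)$ is $\bar g$, since both are additive in $g$ and they agree on generators. The quadratic part of $\kappa(gh)=\kappa(g)\kappa(h)$ is therefore
$$
\kappa_2(gh)=\kappa_2(g)+\kappa_2(h)+\bar g\,\bar h .
$$
Thus $q(g)=\kappa(g)_{ij}$ satisfies (1) with $u=u_i$ and $v=u_j$. Since $u_i$ vanishes on $\ker(F\to G)$, equation (1) also shows that $q$ is a homomorphism on that subgroup. For $k>d$, the Lemma gives
$$
\langle u_i\cup u_j,\gamma_k\rangle=\sum_l c_{lk}\,q(r_l)=q(w_k)=\kappa(w_k)_{ij}.
$$

(b) A $K(G,1)$ is obtained from $K$ by attaching cells of dimension at least 3. Hence the images of $\gamma_{d+1},\dots,\gamma_m$ span $H_2(G;\mathbb Q)$. The cup product of degree-one rational classes is alternating, so
$$
\mu^\vee(z)=\sum_{i,j}\langle u_i\cup u_j,z\rangle\,y_iy_j .
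$$
By (a) and naturality of the cup product, $\mu^\vee$ sends the image of $\gamma_k$ to $\kappa_2(w_k)$. The elements $\kappa_2(w_k)$ with $k>d$ therefore lie in $L_2$ and span the image of $\mu^\vee$.

(c) The graded surjection $L\to\mathfrak h(G)$ has kernel $I$ and maps $L^{(p)}$ onto $\mathfrak h(G)^{(p)}$. So the preimage of $\mathfrak h(G)^{(p)}$ is $I+L^{(p)}$. $\blacksquare$

## 4. Other coefficients

The proof of the Lemma does not use finiteness of the presentation. It also gives the general form of the cup-product formula, for which no novelty is claimed.

Let $\varepsilon_s(g)$ and $\varepsilon_{st}(g)$ be the coefficients of $X_s$ and $X_sX_t$ in the integral Magnus expansion of $g$, defined by $x_s\mapsto1+X_s$.

**Corollary.** *For any presentation, any commutative ring $A$, and any $u,v\in H^1(K;A)$, the class $u\cup v$ is represented by the cellular cochain*
$$
e_l\longmapsto\sum_{s,t}\varepsilon_{st}(r_l)\,u(x_s)\,v(x_t).
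$$

*Proof.* Multiplicativity of the expansion gives
$$\varepsilon_{st}(gh)=\varepsilon_{st}(g)+\varepsilon_{st}(h)+\varepsilon_s(g)\varepsilon_t(h).$$
Also $u(g)=\sum_s\varepsilon_s(g)u(x_s)$, and likewise for $v$. Hence the finite sum $q(g)=\sum_{s,t}\varepsilon_{st}(g)u(x_s)v(x_t)$ satisfies (1), and the Lemma applies. $\blacksquare$

For $A=\mathbb Z$ and commutator relators, this is the formula of Fenn and Sjerve.

As a check on signs with non-commutator relators, present the torus as $\langle x,y,z\mid xyz^{-1},\,yxz^{-1}\rangle$, and let $u,v$ be dual to $x,y$. The cochain takes the values $1$ and $0$ on the two cells. Thus $u\cup v$ has value $1$ on the fundamental class $e_1-e_2$, as expected.
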